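# A TERM-BY-TERM PROOF OF THE GUILLERA–SONDOW DOUBLE INTEGRAL FORMULAS VIA JACOBI'S SUBSTITUTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short, self-contained proof of Guillera and Sondow's double integral formulas for Lerch's transcendent, and of their extension of Hadjicostas's formula, over the full range of the parameters. One change of variables both estimates and evaluates each term in the geometric expansion of the integrand, and adding the terms gives the formulas. The tools are Euler's gamma integral and the series that defines Lerch's function.

## Contents

1. Introduction
2. Lerch's Transcendent
3. The Double Integrals
4. The Generalized Hadjicostas Formula

## 1. INTRODUCTION

The subject of this note is the main theorem of Guillera and Sondow [6, Theorem 3.1], which expresses two integrals over the unit square in terms of Lerch's transcendent $\Phi(z,s,u)$.

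We reprove that result and its companion [6, Theorem 4.1] at full strength, keeping their numbers (Theorems 3.1 and 4.1). Among the special cases are Beukers's integrals [2] for $\zeta(2)$ and $\zeta(3)$ (Example 3.1), the formula conjectured by Hadjicostas [8] and proved by Chapman [4] (Example 4.1), and Sondow's integral [10] for Euler's constant (Example 4.2).

The proof in [6] is brief, but it rests on several other steps. It needs an integral representation of $\Phi$, which is established first. The double integral is reduced to a single one and then split into two such representations. These diverge separately on part of the range of $s$, so that part is reached by analytic continuation. This in turn requires the convergence and holomorphy of the double integral, which are stated without proof. The second formula comes from the first by a limit and a differential identity for $\Phi$. Zlobin [11], who extends the theorems to higher dimensions, avoids the limit but keeps the other steps. Chapman [4] also needs a continuation in $s$ to finish his calculation. (For other reductions to single integrals, see Glasser [5] and Abel and Kushnirevych [1].)

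We instead compute the coefficients of the double integral as a power series in $z$. This takes one line, equation (7), which is valid on the whole range of $s$, proves convergence, and covers both formulas. We use no integral representation of $\Phi$, no splitting of integrals, no separate convergence argument, and no limit $v\to u$. Analytic continuation enters only where $\Phi$ is itself defined by it.

The ingredients are old. Termwise integration is Beukers's method [2]. His formulas were extended to all integers $s\ge 0$ by Hadjicostas [7], and the method was applied at $s=-1$ by Sondow [10] and Sampedro [9]. Our change of variables is, after taking logarithms, Jacobi's substitution for the beta integral, and the mean value it produces is a Dirichlet average in the sense of Carlson [3]. Our contribution is the observation that this substitution makes Beukers's method work for every complex $s$ for which the integral converges absolutely.

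## 2. LERCH'S TRANSCENDENT

Throughout, $u$ and $v$ are positive reals and $\Omega=\mathbf C-[1,\infty)$. The series

$$\Phi(z,s,u)=\sum_{k=0}^\infty\frac{z^k}{(u+k)^s}\tag{1}$$

converges for every $s$ when $|z|<1$, and for $\Re(s)>1$ when $z=1$. *Lerch's transcendent* is obtained by continuing it to $z\in\Omega$ in the first case, and by continuing it in $s$ in the second, where it is the *Hurwitz zeta function*.

We need not assume that these continuations exist. The first will come out of the proof of Theorem 3.1. The second is supplied, as far as we use it, by the following standard fact, which is needed only for $z=1$.

**Lemma 2.1.** *The function $\Phi(1,s,u)$ continues to $\Re(s)>0$, $s\ne1$, and there*

$$\Phi(1,s,u)-\frac{u^{1-s}}{s-1}=\sum_{k=0}^\infty\left[(u+k)^{-s}-\int_0^1(u+k+\theta)^{-s}\,d\theta\right],\tag{2}$$

$$\Phi(1,s,v)-\Phi(1,s,u)=\sum_{k=0}^\infty\left[(v+k)^{-s}-(u+k)^{-s}\right].\tag{3}$$

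*Proof.* For $\Re(s)>1$ both equalities follow from (1), since the integrals in (2) add up to $\int_u^\infty w^{-s}dw$. The derivative of $w^{-s}$ is $-sw^{-s-1}$, so the $k$th term of either series is $O(k^{-\Re(s)-1})$, locally uniformly in $s$. Both sums are therefore holomorphic for $\Re(s)>0$. Thus (2) provides the continuation, and (3) remains true. □

## 3. THE DOUBLE INTEGRALS

Expanding $1/(1-xyz)$ in powers of $z$, we now prove the main theorem.

As in [6], a right-hand side that is indeterminate at some value of $s$ is read as a limit. In (4) this happens at $s=-1$ when $z\in\Omega$, and at $s=0$ when $z=1$. Such values need no separate treatment. Indeed, $|t^s|\le t^\alpha+t^\beta$ for $t>0$ and $\alpha\le\Re(s)\le\beta$, so our integrals are continuous in $s$ on any open half-plane where they converge absolutely.

**Theorem 3.1** (Guillera and Sondow). *Let $z\in\Omega$ and $\Re(s)>-2$, or let $z=1$ and $\Re(s)>-1$. Then the following integrals converge absolutely, and*

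$$\int_0^1\!\!\int_0^1\frac{x^{u-1}y^{v-1}}{1-xyz}(-\ln xy)^s\,dx\,dy=\Gamma(s+1)\,\frac{\Phi(z,s+1,v)-\Phi(z,s+1,u)}{u-v}\qquad(u\ne v),\tag{4}$$

$$\int_0^1\!\!\int_0^1\frac{(xy)^{u-1}}{1-xyz}(-\ln xy)^s\,dx\,dy=\Gamma(s+2)\,\Phi(z,s+2,u).\tag{5}$$

*Proof.* Let $I(z)$ be the integral in (4), with $u=v$ allowed, and let $c_k$ be the same integral with $(xy)^k$ in place of $1/(1-xyz)$. The substitution

$$x=e^{-\theta t},\qquad y=e^{-(1-\theta)t},\qquad dx\,dy=xy\,t\,dt\,d\theta\tag{6}$$

maps the region $t>0$, $0<\theta<1$ bijectively onto the open unit square, and $-\ln xy=t$. Writing $w=\theta u+(1-\theta)v$, we have for $\Re(s)>-2$

$$c_k=\int_0^1\!\!\int_0^\infty e^{-(w+k)t}\,t^{s+1}\,dt\,d\theta=\Gamma(s+2)\int_0^1\frac{d\theta}{(w+k)^{s+2}}.\tag{7}$$

For real $s$ the integrand is positive, and taking its absolute value merely replaces $s$ by $\Re(s)$. So the real case of (7) justifies the complex case, and shows that the integral of the absolute value is finite and $O(k^{-\Re(s)-2})$. Consequently, if $|z|<1$, or if $z=1$ and $\Re(s)>-1$, then $I(z)$ converges absolutely and termwise integration gives

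$$I(z)=\sum_{k=0}^\infty c_kz^k.\tag{8}$$

The last integral in (7) is elementary:

$$c_k=\begin{cases}\Gamma(s+1)\,\dfrac{(v+k)^{-s-1}-(u+k)^{-s-1}}{u-v}&(u\ne v,\ s\ne-1),\\[2ex]\Gamma(s+2)\,(u+k)^{-s-2}&(u=v).\end{cases}$$

Inserting this in (8) yields (4) and (5), by (1) when $|z|<1$, and by (3) and (1) when $z=1$.

Finally, $|1-xyz|$ has a positive lower bound for $z$ in any compact subset of $\Omega$, and the rest of the integrand is integrable, by the case $k=0$ of (7). Hence $I(z)$ converges absolutely and is holomorphic on $\Omega$. It is therefore the continuation of the right side from the unit disk to $\Omega$, as asserted. □

**Remark.** With $u=v$, the proof shows that (1) continues to $z\in\Omega$ whenever $\Re(s)>0$. As noted in [6], the operator $u+z\,\partial/\partial z$ lowers $s$ by one in (1), so the continuation exists for every $s$. In particular, the two values of $\Phi$ in (4) are defined individually on $\Omega$.

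**Example 3.1.** For $u=v=z=1$, the coefficients are $c_k=(k+1)^{-2}$ when $s=0$, and $c_k=2(k+1)^{-3}$ when $s=1$. Their sums are Beukers's integrals [2]

$$\int_0^1\!\!\int_0^1\frac{dx\,dy}{1-xy}=\zeta(2),\qquad\int_0^1\!\!\int_0^1\frac{-\ln xy}{1-xy}\,dx\,dy=2\zeta(3).$$

**Example 3.2.** Equations (7) and (8) hold as they stand at the values of $s$ where (4) is indeterminate. For $s=-1$, $u=2$ and $v=1$, we find $c_k=\ln\frac{k+2}{k+1}$. With $z=1/2$, this gives

$$\int_0^1\!\!\int_0^1\frac{x\,dx\,dy}{(2-xy)(-\ln xy)}=\ln\left[\left(\frac21\right)^{1/2}\left(\frac32\right)^{1/4}\left(\frac43\right)^{1/8}\cdots\right],$$

which directly links the integral and the product for Somos's constant in [6, Examples 3.13 and 5.10].

The two formulas of the theorem can also be written as one, with no exceptional cases.

**Corollary 3.1.** *For $z$ and $s$ as in Theorem 3.1, and all $u,v>0$,*

$$\int_0^1\!\!\int_0^1\frac{x^{u-1}y^{v-1}}{1-xyz}(-\ln xy)^s\,dx\,dy=\Gamma(s+2)\int_0^1\Phi\bigl(z,s+2,\theta u+(1-\theta)v\bigr)\,d\theta.$$

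*Proof.* By (6), the left side is $\int_0^1G(\theta u+(1-\theta)v)\,d\theta$, where

$$G(w)=\int_0^\infty\frac{e^{-wt}\,t^{s+1}}{1-ze^{-t}}\,dt.$$

Taking $u=v$ and comparing with (5) shows that $G(u)=\Gamma(s+2)\Phi(z,s+2,u)$ for every $u>0$. □

## 4. THE GENERALIZED HADJICOSTAS FORMULA

Under (6), a factor $1-x$ in the integrand contributes one more power of $t$. The same argument therefore works on a half-plane that extends one unit further to the left.

**Theorem 4.1** (Guillera and Sondow). *Let $z\in\Omega$ and $\Re(s)>-3$, or let $z=1$ and $\Re(s)>-2$. Then the following integral converges absolutely, and*

$$\begin{aligned}&\int_0^1\!\!\int_0^1\frac{1-x}{1-xyz}(xy)^{u-1}(-\ln xy)^s\,dx\,dy\\&\qquad=\Gamma(s+2)\left[\Phi(z,s+2,u)+\frac{(1-z)\Phi(z,s+1,u)-u^{-s-1}}{z(s+1)}\right].\end{aligned}\tag{9}$$

*Here the term containing $1-z$ is zero when $z=1$, and the right side is read as a limit at $z=0$ and at $s=-1,-2$.*

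*Proof.* Let $J(z)$ be the integral, let $d_k$ be the same integral with $(xy)^k$ in place of $1/(1-xyz)$, and put $a=u+k$. After the substitution (6), the only factor in $d_k$ that depends on $\theta$ is $1-x=1-e^{-\theta t}$. Integration by parts gives

$$\int_0^1(1-e^{-\theta t})\,d\theta=t\int_0^1(1-\theta)e^{-\theta t}\,d\theta,$$

so that for $\Re(s)>-3$

$$d_k=\int_0^1(1-\theta)\int_0^\infty e^{-(a+\theta)t}\,t^{s+2}\,dt\,d\theta=\Gamma(s+3)\int_0^1\frac{1-\theta}{(a+\theta)^{s+3}}\,d\theta.\tag{10}$$

Again the real case justifies the complex one, and the integral of the absolute value is finite and $O(k^{-\Re(s)-3})$. As in the proof of Theorem 3.1, it follows that $J(z)$ converges absolutely in the stated ranges, is holomorphic on $\Omega$, and equals $\sum d_kz^k$ if $|z|<1$, or if $z=1$ and $\Re(s)>-2$.

By continuity we may assume that $z\ne0$ and $s\ne-1,-2$. Integrating by parts in the last integral of (10), we get

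$$d_k=\Gamma(s+2)\left[a^{-s-2}-\int_0^1(a+\theta)^{-s-2}\,d\theta\right].\tag{11}$$

When $z=1$, summing (11) by means of (2) gives (9). When $0<|z|<1$, we write the bracket in (11) as

$$a^{-s-2}+\frac{(a+1)^{-s-1}-a^{-s-1}}{s+1}$$

and sum by means of (1), noting that

$$\sum_{k=0}^\infty\left[(u+k+1)^{-s-1}-(u+k)^{-s-1}\right]z^k=\frac{(1-z)\Phi(z,s+1,u)-u^{-s-1}}{z}.$$

This proves (9) in the punctured disk, and hence on $\Omega-\{0\}$, where both sides are holomorphic in $z$. □

**Example 4.1.** For $z=u=1$, we obtain the formula of Hadjicostas [8] and Chapman [4],

$$\int_0^1\!\!\int_0^1\frac{1-x}{1-xy}(-\ln xy)^s\,dx\,dy=\Gamma(s+2)\left[\zeta(s+2)-\frac1{s+1}\right]\qquad(\Re(s)>-2).$$

By (11), the geometric expansion of this integral is, term for term, $\Gamma(s+2)$ times the series (2) that continues $\zeta(s+2)$ into the critical strip.

**Example 4.2.** Equation (11) is also valid at $s=-1$, where it reads $d_k=\frac1a-\ln\frac{a+1}{a}$. Summing with $z=u=1$ recovers Sondow's formula [10] for Euler's constant,

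$$\int_0^1\!\!\int_0^1\frac{1-x}{(1-xy)(-\ln xy)}\,dx\,dy=\sum_{n=1}^\infty\left(\frac1n-\ln\frac{n+1}{n}\right)=\gamma.$$
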